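\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathscr L}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\iu}{\mathbf i}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\git}{/\!\!/}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Gamma conjecture I for blowups of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
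\begin{abstract}
We prove Conjecture $\cO$ and Gamma conjecture I, in their original form, for every Fano blowup of a Grassmannian $G(k,n)$ along a sub-Grassmannian $G(k,m)$. This covers the blowups along all smooth Schubert varieties of codimension at most $n-2$. More generally, we prove both conjectures for a four-parameter family of Fano quotients of $G(k,n)\times\bC^b$, and we determine the spectral radius. The proof rests on a reality property of extremal quantum eigenvalues, which holds for every Fano manifold.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The quantum $D$-module of a blowup ${\rm Bl}_ZY$ is assembled from those of $Y$ and $Z$, by a theorem of Iritani \cite{Iri23}. This decomposition takes place near a boundary point of the K\"ahler moduli space. Two conjectures of Galkin, Golyshev and Iritani \cite{GGI16} concern instead the interior point where all quantum variables equal $1$.

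Let $X$ be a Fano manifold, and let $\star_\tau$ be the small quantum product on its even cohomology at $\tau\in H^2(X,\bC)$. Denote by $\rho(X)$ the spectral radius of $c_1(X)\star_0$, and by $i_X$ the Fano index. \emph{Conjecture $\cO$} states that $\rho(X)$ is a simple eigenvalue, and that every eigenvalue $u$ of modulus $\rho(X)$ satisfies $u^{i_X}=\rho(X)^{i_X}$. The quantum connection
\[
\nabla_{z\partial_z}=z\partial_z-z^{-1}(c_1(X)\star_0)+\mu,\qquad \mu|_{H^{2p}(X)}=p-\tfrac12\dim X,
\]
has a standard fundamental solution $L(0,z)z^{-\mu}z^{c_1(X)}$. Let $\hG_X=\prod_i\Gamma(1+\delta_i)$, where the $\delta_i$ are the Chern roots of $T_X$, and put
\[
s_X(z)=L(0,z)z^{-\mu}z^{c_1(X)}\hG_X .
\]
\emph{Gamma conjecture I} states that $s_X$ spans the line of flat sections of fastest decay. That is, $\|e^{\rho(X)/z}s_X(z)\|=O(z^{-N})$ as $z\to+0$, for some $N$.

Both conjectures are known for Grassmannians \cite{GGI16}, flag varieties \cite{CL17,Cho25}, del Pezzo surfaces \cite{HKLY21} and Milnor hypersurfaces \cite{HKLS26}, among others. Each of them fails for some toric Fano manifold of Picard number two \cite{GHIKLS24}, where a divisorial contraction creates an eigenvalue that is too large. Blowups are therefore a critical test. Yang \cite{Yan22} proved both conjectures for the blowup of a projective space along a linear subspace, and Conjecture $\cO$ was verified for blowups of $G(2,4)$ in \cite{HKLS24}.

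With Gamma conjecture I as a motivation, Hu, Ke, Li and Song \cite{HKLS25} began the study of ${\rm Bl}_ZG(k,n)$ for smooth Schubert varieties $Z$. They showed that it is Fano exactly when ${\rm codim}\,Z\le n$. They also computed Gromov-Witten invariants of $X_{k,n}={\rm Bl}_{G(k,n-1)}G(k,n)$, and gave a mirror presentation of $QH^*(X_{2,n})$. To our knowledge, the two conjectures have remained open even for the family $X_{2,n}$. Our first main result is the following.

\begin{theorem}\label{thm:blowup}
Let $1\le k\le m<n$ with $2\le k(n-m)\le n$. Then Conjecture $\cO$ and Gamma conjecture I hold for ${\rm Bl}_{G(k,m)}G(k,n)$.
\end{theorem}
\noindent The inequalities say precisely that the blowup is nontrivial and Fano.

\begin{corollary}\label{cor:schubert}
Both conjectures hold for $X_{k,n}$ whenever $1<k<n$, and for the blowup of $G(k,n)$ along any smooth Schubert variety $Z$ with $2\le{\rm codim}\,Z\le n-2$.
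\end{corollary}

These blowups belong to a larger family. Fix positive integers $k,m,r,b$ with
\begin{equation}\label{eq:hyp}
n:=m+r\ge3,\qquad k<n,\qquad kr\not\equiv b \pmod n .
\end{equation}
Let $\bC^*$ act with weights $0,-1,1$ on $\bC^m,\bC^r,\bC^b$ respectively, and set
\[
X^b_{k,m,r}:=\big(G(k,\bC^m\oplus\bC^r)\times\bC^b\big)\git\bC^*,
\]
using the anticanonical linearization. This is a Fano manifold of Picard number two. For $b=1$ and $k\le m$, it is the blowup above if $kr\le n$, and a Fano model of that blowup otherwise. For $r=1$ and $b<k$, it is a smooth Schubert variety in $F\ell_{k-1,k;m+b}$. Our second main result, which contains the first, is obtained by combining \textbf{Theorem \ref{thm:ineq}} and \textbf{Theorem \ref{thm:decay}}.

\begin{theorem}\label{thm:main}
Under \eqref{eq:hyp}, Conjecture $\cO$ and Gamma conjecture I hold for $X=X^b_{k,m,r}$. For $t\in\bR$, let $x_1(t),\dots,x_k(t)$ be the $k$ roots of $x^m(x-t)^r=(-1)^{k-1}$ with the largest real parts. There is a unique $t_0>0$ with $\prod_i(x_i(t_0)-t_0)^r=t_0^b$, and
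\[
\rho(X)=n\sum_{i=1}^kx_i(t_0)-(kr-b)t_0\;>\;n\,\frac{\sin(k\pi/n)}{\sin(\pi/n)}=\rho(G(k,n)).
\]
\end{theorem}

For flag varieties, Conjecture $\cO$ follows from the Perron-Frobenius theorem \cite{CL17}. On a blowup, the exceptional divisor produces negative structure constants, so that argument does not apply. Our third main result serves as a substitute, and is valid for every Fano manifold.

\begin{theorem}\label{thm:real}
Let $X$ be a Fano manifold. Consider all pairs $(\tau,\xi)$, where $\tau\in \iu H^2(X,\bR)$ and $\xi:(H^{\rm ev}(X),\star_\tau)\to\bC$ is a character. Then $|\xi(c_1(X))|$ attains a maximum $M$. If $|\xi(c_1(X))|=M>0$, then $\xi(D)/\xi(c_1(X))$ is real for every $D\in H^2(X,\bR)$.
\end{theorem}
\noindent For $X^b_{k,m,r}$, this reduces Conjecture $\cO$ to an inequality for $k$ points on a lemniscate $|x|^m|x-t|^r=1$ with $t$ real, which we prove by one-variable function theory.

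\begin{remark}
For some toric manifolds, Conjecture $\cO$ was turned into a real optimization problem in \cite{GHIKLS24}; Theorem \ref{thm:real} is in the same spirit. Quotient presentations were applied to the Gromov-Witten theory of blowups in \cite{CLS22}. The equations \eqref{eq:bethe} below are those of the Gu-Sharpe mirror \cite{GS18}, which was established for quiver flag varieties in \cite{GK24}. Our treatment of the Gamma class starts from the idea used for Grassmannians in \cite{GGI16}.
\end{remark}

\begin{remark}\label{rmk:left}
Two borderline families among the Fano blowups of \cite{HKLS25} are \emph{not} covered here. Write $\Lambda_\bullet$ for the standard flag, and assume $2\le k\le n-2$. Up to duality, their centers are $\{\Lambda_1\le V\le\Lambda_{n-1}\}\subset G(k,n)$, of codimension $n-1$, and $\{\Lambda_1\le V\le\Lambda_{n-2}\}\subset G(2,n)$, of codimension $n$.
\end{remark}

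In Section 2, we describe $X^b_{k,m,r}$ and find equations for its quantum spectrum. In Section 3, we prove Theorem \ref{thm:real}. In Section 4, we prove the inequality on lemniscates. In Section 5, we estimate $s_X$. In Section 6, we deduce the main results and give two examples.

Convention: Cohomology has complex coefficients, $\iu=\sqrt{-1}$, and $P_t(x):=x^m(x-t)^r$. Roots of a polynomial are counted with multiplicity, and ``rightmost'' refers to the real part.

\section{Quantum spectrum of $X^b_{k,m,r}$}

Let $X=X^b_{k,m,r}$. We shall see that $H^2(X,\bZ)$ has a basis $H,E$ with
\[
c_1:=c_1(X)=nH-(kr-b)E .
\]
For $\tau=H\log q_1+E\log q_2$, let $\mathcal A_q$ be the quotient of $\bC[x_1,\dots,x_k,y]$ by the relations
\begin{equation}\label{eq:bethe}
P_y(x_i)=(-1)^{k-1}q_1\quad(1\le i\le k),\qquad y^b=q_2\prod_{i=1}^k(x_i-y)^r .
\end{equation}
Let $\mathcal B_q\subset\mathcal A_q$ be the part antisymmetric in the $x_i$. It is a module over $\bC[x,y]^{S_k}$. This section is devoted to the following statement.

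\begin{proposition}\label{prop:bethe}
The space $\mathcal B_q$ is finite-dimensional. There is a linear surjection $\mathcal B_q\to H^*(X)$ that intertwines multiplication by $\sum_ix_i$ and $y$ with $H\star_\tau$ and $E\star_\tau$. At each point of the support of $\mathcal B_q$, we have $y\neq0$, and $\prod_i(x-x_i)$ divides $P_y(x)-(-1)^{k-1}q_1$.
\end{proposition}

\subsection{Geometry of the quotient}
Passing from a subspace to its annihilator gives $X^b_{k,m,r}\cong X^b_{n-k,r,m}$, and preserves \eqref{eq:hyp}. We may therefore assume $k\le n/2$ in questions about the variety itself.

The group $\bG=GL_k\times\bC^*$ acts on $W={\rm Hom}(\bC^k,\bC^m)\oplus{\rm Hom}(\bC^k,\bC^r)\oplus\bC^b$ by
\[
(g,h)\cdot(A,B,e)=(Ag^{-1},\,h^{-1}Bg^{-1},\,he).
\]
The weights $w$ of the diagonal torus $\bT$ are $x_i$, $x_i-y$ and $y$, with multiplicities $m$, $r$ and $b$. Let $\theta=n\sum x_i-(kr-b)y$ be their sum. Then $X=W\git_\theta\bG$, and we put $X_\bT=W\git_\theta\bT$.

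Both spaces are moduli of representations of acyclic quivers, with dimension vectors $(1,k,1)$ and $(1,\dots,1)$. On a proper nonzero dimension subvector, the stability parameter takes a value $\pm nj$ with $j\geq 1$, or $\pm(nj-kr+b)$. These values are nonzero. By \cite{Kin94}, semistability equals stability for both groups, both actions are free on the stable loci, and $X,X_\bT$ are smooth and projective. With $\chi=(kr-b)/n$, the point $(A,B,e)$ is $\bG$-stable if and only if
\begin{equation}\label{eq:stab}
(A,B)\text{ is injective},\qquad {\rm rank}\,B>\chi,\qquad \text{and}\qquad(e\ne0\ \text{ or }\ \dim\ker A<\chi).
\end{equation}

\begin{lemma}\label{lem:fano}
The manifolds $X$ and $X_\bT$ are Fano, with first Chern class $\theta$. The classes $H=\sum x_i$ and $E=y$ form a basis of $H^2(X,\bZ)$, and $x_1,\dots,x_k,y$ form a basis of $H^2(X_\bT,\bZ)$. In particular, $i_X=\gcd(n,kr-b)$.
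\end{lemma}
\begin{proof}
It suffices to see that the unstable loci contain no divisor. Assume $k\le n/2$. The first condition in \eqref{eq:stab} fails in codimension $n-k+1\ge2$. The second can fail only if $\chi>0$, and then it fails in codimension $(k-j)(r-j)$, where $j=\lfloor\chi\rfloor<\min(k,r/2)$. Here $r-j\ge2$ if $r\ge2$, while $j=0$ and $k>b\geq 1$ if $r=1$. The third could fail on a divisor only if $b=1$. In that case $\chi>\max(0,k-m)$, so it holds for general $A$.

For $\bT$, we need $\theta$ to lie in the cone spanned by the weights that remain when one is omitted. This follows from $x_i=(x_i-y)+y$ and $x_i+(x_i-y)+y=2x_i$.
\end{proof}

\begin{lemma}\label{lem:blowup}
If $k\le m$ and $2\le kr\le n$, then \eqref{eq:hyp} holds with $b=1$, and $X^1_{k,m,r}\cong{\rm Bl}_{G(k,m)}G(k,n)$.
\end{lemma}
\begin{proof}
We have $n\geq 3$ and $0<\chi<1$. Thus \eqref{eq:stab} says that $B\ne0$ and that $(A,eB)$ is injective. Let $V$ be the image of $(A,eB)$. The quotient parametrizes $V\in G(k,n)$ together with a line in ${\rm Hom}(V,\bC^r)$ that contains the projection $V\to\bC^r$. This projection is a regular section with zero locus $G(k,m)$, so the quotient is the blowup.
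\end{proof}

Similarly, for $r=1$ and $b<k$, the map $(A,B,e)\mapsto\big(A(\ker B),\,{\rm im}(A,e\otimes B)\big)$ identifies $X$ with the Schubert variety $\{V_{k-1}\le V_k\le\bC^{m+b}\mid V_{k-1}\le\Lambda_m\}$.

Put $\Delta=\prod_{i<j}(x_i-x_j)$. By \cite{ES89,Mar00}, the ring $H^*(X)$ is a quotient of $\bC[x,y]^{S_k}$, multiplication by $\Delta$ identifies it with the antisymmetric part of $H^*(X_\bT)$, and
\begin{equation}\label{eq:martin}
\int_Xa=\frac{(-1)^{k(k-1)/2}}{k!}\int_{X_\bT}a\,\Delta^2 .
\end{equation}

\subsection{$I$-functions}
Let $L(\tau,z)$ be Givental's fundamental solution, normalized as in \cite{Iri09}. Its inverse sends $1$ to the $J$-function. Moreover
\begin{equation}\label{eq:L}
z\partial_DL^{-1}=L^{-1}\circ(D\star_\tau)\quad\text{for } D\in H^2(X),\qquad \big(L(\tau,-z)\alpha,L(\tau,z)\alpha'\big)=(\alpha,\alpha').
\end{equation}
For $g\in\bC[x,y]$ and $\tau\in H^2(X_\bT)$, define the $H^*(X_\bT)$-valued series
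\[
I^\bT_g(\tau,z)=\sum_{d=(d_0,\dots,d_k)\in\bZ^{k+1}}e^{\tau/z+\tau(d)}\,g(x_1+d_1z,\dots,x_k+d_kz,\,y+d_0z)\prod_w\frac{\prod_{l\le0}(w+lz)}{\prod_{l\le w(d)}(w+lz)} .
\]
Only effective $d$ contribute, and the series is entire in $\tau$ because $X_\bT$ is Fano. For $a\in\bC[x,y]^{S_k}$ and $\tau\in H^2(X)$, define the $H^*(X)$-valued series $I_a$ by
\begin{equation}\label{eq:Ia}
\Delta\cup I_a(\tau,z)=e^{-\pi\iu(k-1)H/z}\,I^\bT_{a\Delta}\big(\tau+\pi\iu(k-1)H,\,z\big).
\end{equation}

We use two known results. By Webb \cite[Section 1.1 and Section 6]{Web18}, whose hypotheses on stability and freeness were checked above, $I_1$ is the small quasimap $I$-function of $X$, and $z^{-1}I_a$ is the derivative of the big $I$-function in the direction $a$. By Ciocan-Fontanine and Kim \cite{CK16}, the big $I$-function lies on Givental's cone, provided that a torus acting on $W$ and commuting with $\bG$ has isolated fixed points on $X$. The diagonal torus of $GL_m\times GL_r\times GL_b$ is such a torus, since it has finitely many one-dimensional orbits on $G(k,n)\times\bC^b$.

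\begin{lemma}\label{lem:K}
Let $a$ be homogeneous. Then $K(a):=L(\tau,z)I_a(\tau,z)$ equals $a$ plus classes of lower degree, with coefficients in $\bC[z,q_1^{\pm1},q_2^{\pm1}]$.
\end{lemma}
\begin{proof}
We first show that $I_1$ is the $J$-function. The degree $\beta$ coefficient of $e^{-\tau/z}I_1$ is homogeneous of degree $-c_1\cdot\beta$, and $c_1\cdot\beta\ge1$ for $\beta\ne0$. So it suffices to show that its $H^0$-component vanishes when $c_1\cdot\beta=1$.

This coefficient is a push-forward under an evaluation map from a space of quasimaps of degree $\beta$. If its $H^0$-component is nonzero, such a quasimap passes through a general point of $X$. Put $j=\min(k,r)$. A coordinate of $e$ is a semi-invariant of weight $E$, and a maximal minor of $(A,B)$ using $j$ rows of $B$ is one of weight $H-jE$. Hence both classes are nonnegative on $\beta$. But
\[
c_1=n(H-jE)+(nj-kr+b)E,
\]
and both coefficients are at least $2$. Thus $c_1\cdot\beta\ne1$.

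It follows that $I_a$ lies in the tangent space of the cone at the $J$-function. This tangent space is $L^{-1}H^*(X)[z]$ over the Novikov ring \cite{Giv04}. Since $K(a)$ is homogeneous with degree zero term $a$, and $c_1\cdot\beta>0$ for all other terms, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bethe}]
All weights are invertible in $\mathcal A_q$. Thus $\mathcal A_q$ is the Batyrev ring of the toric Fano manifold $X_\bT$, and is finite-dimensional.

Let $K_0=K|_{z=0}$. It is onto $H^*(X)$ by Lemma \ref{lem:K}. For $D=H,E$ we have $I_{Da}=z\partial_DI_a$, so \eqref{eq:L} gives $K_0(Da)=D\star_\tau K_0(a)$.

Extend $g\mapsto I_g^\bT$ linearly over $\bC[z,q_1^{\pm1},q_2^{\pm1}]$, and evaluate at $\tau+\pi\iu(k-1)H$. Shifting $d_i$ or $d_0$ by one gives
\[
I^\bT_{g\,P_y(x_i)}=(-1)^{k-1}q_1\,I^\bT_{g|_{x_i\mapsto x_i+z}},\qquad
I^\bT_{g\,y^b}=q_2\,I^\bT_{(g|_{y\mapsto y+z})\prod_i(x_i-y)^r}.
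\]
So if $a\Delta$ lies in the ideal of \eqref{eq:bethe}, then $I^\bT_{a\Delta}=zI^\bT_{g'}$ for some $g'$. Antisymmetrizing, we may take $g'=a'\Delta$. Then $K(a)=zK(a')$, so $K_0(a)=0$. Hence $a\Delta\mapsto K_0(a)$ is the required surjection.

Finally, $\mathcal B_q$ is a quotient of the $k$-th exterior power over $\bC[y]$ of $\bC[x,y]/(P_y(x)-(-1)^{k-1}q_1)$. For fixed $y$, the Chinese remainder theorem shows that this exterior power is supported on the degree $k$ factors of the polynomial.
\end{proof}

\section{Reality of extremal eigenvalues}

In this section, $X$ is an arbitrary Fano manifold.

\begin{proof}[Proof of Theorem \ref{thm:real}]
The product $\star_\tau$ is periodic under $2\pi\iu H^2(X,\bZ)$, so the maximum exists. Let $(\tau,\xi)$ attain it, and let $D\in H^2(X,\bR)$. Consider the commuting operators
\[
\mathsf C(s)=c_1\star_{\tau+sD},\qquad \mathsf D(s)=D\star_{\tau+sD},\qquad s\in\bC .
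\]
The divisor and degree axioms give $\mathsf C'=\mathsf D-[\mu,\mathsf D]$.

Near $s=0$, the joint eigenvalues of $\mathsf C,\mathsf D$ are convergent Puiseux series. Choose a branch $(u(s),h(s))$ through $(\xi(c_1),\xi(D))$. For small $s\ne0$, let $\Pi(s)$ be the projector onto its joint generalized eigenspace. It commutes with $\mathsf C$ and $\mathsf D$. Since $\Pi'=\Pi\Pi'(1-\Pi)+(1-\Pi)\Pi'\Pi$, we have ${\rm Tr}(\Pi'\mathsf C)=0$. Also ${\rm Tr}(\Pi[\mu,\mathsf D])=0$. Therefore
\[
u'\,{\rm Tr}\,\Pi=\big({\rm Tr}(\Pi\mathsf C)\big)'={\rm Tr}(\Pi\mathsf D)=h\,{\rm Tr}\,\Pi .
\]
Hence $u(s)=\xi(c_1)+s\,\xi(D)+o(s)$. For small imaginary $s$ of either sign we have $|u(s)|\le|\xi(c_1)|$. This forces $\xi(D)/\xi(c_1)\in\bR$.
\end{proof}

\section{An inequality on lemniscates}

For $t\in\bR$, let $x_1(t),\dots,x_k(t)$ be the $k$ rightmost roots of $P_t(x)=(-1)^{k-1}$, and put
\begin{gather*}
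f_t(x)=\Re(nx-rt)+rt\log|x-t|,\qquad \sigma(t)=\sum_{i=1}^kx_i(t),\\
F(t)=\sum_{i=1}^kf_t(x_i(t)),\qquad \Theta(t)=F(t)+b\,(t-t\log|t|).
\end{gather*}
By Lemma \ref{lem:PF} below, these are well defined, and $\Theta$ has a unique maximum point $t_0$ on $(0,\infty)$. Set $T:=\Theta(t_0)$. The main result of this section is proved in Section \ref{subsec:ineq}.

\begin{theorem}\label{thm:ineq}
Let $t\in\bR\setminus\{0\}$ and $|q|=1$. Suppose that $\prod_{i=1}^k(x-x_i)$ divides $P_t(x)-q$, and that $\prod_i|x_i-t|^r=|t|^b$. Then
\[
c:=\Re\Big(n\sum_ix_i\Big)-(kr-b)t\;\le\;T .
\]
Equality holds only if $t=t_0$ and $\{x_i\}=\{x_i(t_0)\}$.
\end{theorem}

Direct differentiation shows that, along a simple root $x$ of $P_t(x)=q$,
\begin{equation}\label{eq:df}
d\big(f_t(x)\big)=\Re(x\,d\log q)+r\log|x-t|\,dt .
\end{equation}

\subsection{The positive solution}\label{subsec:PF}
Put $p_l(x)=(x-t)^l$ for $0\le l\le r$, and $p_l(x)=x^{l-r}(x-t)^r$ for $r\le l\le n$. The space $\bigwedge^k\big(\bC[x]/(P_t-(-1)^{k-1})\big)$ has the basis $p_\lambda=p_{l_1}\wedge\dots\wedge p_{l_k}$, indexed by the subsets $\lambda=\{l_1<\dots<l_k\}$ of $\{0,\dots,n-1\}$. Multiplication by $x$, extended as a derivation, acts by
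\[
p_\lambda\mapsto\sum_{\lambda'}(\mathsf A+t\mathsf N)_{\lambda\lambda'}\,p_{\lambda'} .
\]
Here $\mathsf N$ is diagonal, with entries $\#\{l\in\lambda\mid l<r\}$. The entry $\mathsf A_{\lambda\lambda'}$ is $1$ if $\lambda'$ arises from $\lambda$ by replacing one element $l$ with $l+1$ modulo $n$, and is $0$ otherwise. The matrix $\mathsf A$ is irreducible. This is the equivariant quantum Chevalley rule of $G(k,n)$.

\begin{lemma}\label{lem:PF}
The set $\{x_i(t)\}$ is well defined, and $\sigma(t)$ is the Perron-Frobenius eigenvalue of $\mathsf A+t\mathsf N$. The function $F$ is real analytic and concave, with
\[
F'(t)=r\log\prod_i(x_i(t)-t),\qquad F'(0)=0,\qquad F(t)-tF'(t)=n\sigma(t)-krt .
\]
On $(0,\infty)$ we have $\Theta''<0$, and $\Theta$ has a unique critical point $t_0$. Moreover, $t_0\le1$ and $T>F(0)$.
\end{lemma}
\begin{proof}
The eigenvalues of $\mathsf A+t\mathsf N$ are the sums of $k$ roots. By the Perron-Frobenius theorem, exactly one of them, counted with multiplicity, has maximal real part. So the $k$ rightmost roots lie strictly to the right of the others. Their symmetric functions are therefore real and analytic in $t$. The product $\prod_i(x_i(t)-t)$ never vanishes and equals $1$ at $t=0$, so it is positive. The three formulae now follow from \eqref{eq:df} and the definition of $F$.

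The Perron-Frobenius eigenvalue is a convex function of the diagonal entries \cite{Coh81}. Thus $F-tF'$ is convex, so its derivative $-tF''$ is nondecreasing. This derivative vanishes at $0$, whence $F''\le0$. Finally, $\Theta'=F'-b\log t$ has negative derivative, tends to $+\infty$ as $t\to+0$, and is nonpositive at $t=1$.
\end{proof}

In particular, $F\le F(0)$, and $F$ is nonincreasing on $[0,\infty)$.

\subsection{Monotonicity along lemniscates}
Let $\cL_t=\{x\in\bC\mid|P_t(x)|=1\}$. Replacing $(x,t,m,r)$ by $(x-t,-t,r,m)$ preserves $P_t(x)$, $nx-rt$, the values of $f_t$ on $\cL_t$, and the order by real part. So it suffices to study $t>0$. Put
\[
x_*=\frac{mt}{n},\qquad t_*=\frac{n}{m^{m/n}\,r^{r/n}}\in(1,2].
\]
Then $x_*$ is the only critical point of $P_t$ with nonzero value, and $|P_t(x_*)|=(t/t_*)^n$. We have
\begin{equation}\label{eq:cos}
2t\Re x=t^2+|x|^2-|x-t|^2 .
\end{equation}
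Hence on any level curve of $|P_t|$, the real part is a strictly increasing function of $|x|$, and it determines $x$ up to conjugation. We call a function on a subset of $\cL_t$ \emph{increasing} if it is a strictly increasing function of $\Re x$.

A number $\varrho>0$ is the modulus of a point of $\cL_t$ exactly when $|P_t(\varrho)|\le1\le|P_t(-\varrho)|$. For $t\le t_*$, these $\varrho$ form an interval. For $t>t_*$, they form two intervals separated by $x_*$. In that case $\cL_t$ consists of a \emph{left loop} in the disc $|x|<x_*$ and a \emph{right loop} in the disc $|x-t|<t-x_*$. On the boundaries of both discs, $|P_t|\ge|P_t(x_*)|>1$. By Rouch\'e's theorem, for $|q|=1$ the polynomial $P_t-q$ has $m$ roots on the left loop and $r$ roots on the right loop. They are all simple.

\begin{lemma}\label{lem:mono}
If $0<t\le t_*$, then $f_t$ is increasing on $\cL_t$. If $t>t_*$, then $f_t$ and $\Re\frac1{x_*-x}$ are increasing on each loop.
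\end{lemma}
\begin{proof}
On $\cL_t$ we have $r\log|x-t|=-m\log|x|$. Together with \eqref{eq:cos}, this gives
\[
\frac{df_t}{d\log|x|}=\frac nt\Big(|x|^2+\frac mr|x-t|^2\Big)-mt=\frac{n^2}{rt}\,|x-x_*|^2 .
\]
This proves the statements on $f_t$.

Now let $t>t_*$. Put $\zeta=x/(t-x)$, $\zeta_*=m/r$ and $v=|\zeta|^2$. Then $v$ is increasing on $\cL_t$, with $v<\zeta_*^2$ on the left loop and $v>\zeta_*^2$ on the right loop. We have
\[
\frac1{x_*-x}=\frac{1+\zeta_*}t\Big(\frac{1+\zeta_*}{\zeta_*-\zeta}-1\Big),\qquad
\Re\frac{2\zeta_*}{\zeta_*-\zeta}=1-\frac{v-\zeta_*^2}{|\zeta_*-\zeta|^2}.
\]
The equation of $\cL_t$ reads $|1+\zeta|^2=t^2v^{m/n}$. Hence
\[
|\zeta_*-\zeta|^2=\gamma(v):=(1+\zeta_*)(\zeta_*+v)-\zeta_*t^2v^{m/n}.
\]
The function $\gamma$ is strictly convex, and $\gamma(\zeta_*^2)<0$ because $t>t_*$. Therefore
\[
\frac{\gamma(v)}{v-\zeta_*^2}=\frac{\gamma(v)-\gamma(\zeta_*^2)}{v-\zeta_*^2}+\frac{\gamma(\zeta_*^2)}{v-\zeta_*^2}
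\]
increases on each side of $\zeta_*^2$. It has constant sign on each loop, so its reciprocal decreases there.
\end{proof}

\begin{lemma}\label{lem:phase}
Let $0<|t|\le t_*$ and $|q|=1$, and suppose that $\prod_{i=1}^k(x-x_i)$ divides $P_t-q$. Then $\sum_if_t(x_i)\le F(t)$, with equality only if $\{x_i\}=\{x_i(t)\}$.
\end{lemma}
\begin{proof}
Assume $t>0$. By Lemma \ref{lem:mono}, for fixed $q$ the sum is largest exactly for $k$ rightmost roots. Call this largest value $F(t,q)$. It is continuous in $q$, and $F(t,\bar q)=F(t,q)$. It remains to show that $q=(-1)^{k-1}$ is its only maximum point on the unit circle.

Let $q$ range over the upper half-plane. The roots of $P_t-q$ are then simple and non-real, and no two are conjugate. So they have distinct real parts, and define holomorphic functions $\alpha_1(q),\dots,\alpha_n(q)$, numbered from right to left. As $q\to+\iu\infty$, their arguments tend to $\frac\pi{2n},-\frac{3\pi}{2n},\frac{5\pi}{2n},\dots$. Thus $\Im\alpha_i$ has sign $(-1)^{i-1}$ throughout.

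Consider the harmonic function $h=(-1)^{k-1}\Im(\alpha_1+\dots+\alpha_k)$. Let $q$ tend to a real value. Any limit of $\{\alpha_1,\dots,\alpha_k\}$ is invariant under conjugation, possibly after removing the limit of $\alpha_k$. Hence $\liminf h\ge0$ on the real axis. Moreover, $h=O(|q|^{1/n})$ at infinity, and $h$ is not constant. By the Phragm\'en-Lindel\"of principle, $h>0$.

By \eqref{eq:df}, we have $\frac{d}{d\phi}F(t,e^{\iu\phi})=(-1)^kh(e^{\iu\phi})$ for $0<\phi<\pi$. So the only maximum is at $\phi=0$ for odd $k$, and at $\phi=\pi$ for even $k$.
\end{proof}

The error terms in the case of two loops are controlled by
\[
\omega(s)=\sum_{d\ge1}\frac1{nd}\binom{nd}{rd}s^{-nd}\quad(s>t_*),\qquad \delta=\int_{t_*}^\infty\omega(s)\,ds .
\]
Both are symmetric in $m$ and $r$.

\begin{lemma}\label{lem:delta}
We have $\Theta(\pm t_*)+b\delta<T$.
\end{lemma}
\begin{proof}
The number $\binom{nd}{rd}t_*^{-nd}$ is a term in the binomial expansion of $(\frac mn+\frac rn)^{nd}=1$. The two adjacent terms are $\frac{rd}{rd+1}$ and $\frac{md}{md+1}$ times as large, so it is at most $\frac12$. Since $n\ge3$, we get
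\[
\frac\delta{t_*}\le\sum_{d\ge1}\frac1{2nd(nd-1)}\le\frac{\pi^2}{12n(n-1)}\le\frac{\pi^2}{8n^2}<\frac{1.24}{n^2}.
\]
Put $v=\log t_*<\frac34$. The quantity $n^n/(m^mr^r)$ increases with $m$ and with $r$, so $nv\ge\log\frac{27}4>1.9$. Therefore
\[
e^{-v}-1+v\ge\frac{v^2}2-\frac{v^3}6\ge\frac38v^2>\frac{1.35}{n^2}.
\]
It follows that $\delta<1-t_*+t_*\log t_*$. Since $F(t_*)\le F(1)$, we obtain $\Theta(t_*)+b\delta<\Theta(1)\le T$. Since $F(-t_*)\le F(0)$ and $1<t_*\le2$, we also obtain
\[
\Theta(-t_*)+b\delta<F(0)+b\,(2t_*\log t_*-2t_*+1)\le F(0)+b\,(4\log2-3)<T. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:ineq}}\label{subsec:ineq}
The hypothesis $\prod_i|x_i-t|^r=|t|^b$ gives
\[
c=\sum_if_t(x_i)+b\,(t-t\log|t|).
\]
If $|t|\le t_*$, then $c\le\Theta(t)$ by Lemma \ref{lem:phase}. For $-2\le t<0$, we have $\Theta(t)<F(0)<T$. For $t>0$, we have $\Theta(t)\le T$, with equality only at $t_0$. This settles the case $|t|\le t_*$, including the statement on equality.

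Suppose now that $t=\varepsilon s_0$, with $\varepsilon=\pm1$ and $s_0>t_*$. By Lemma \ref{lem:delta}, it suffices to show
\begin{equation}\label{eq:goal}
c\le\Theta(\varepsilon t_*)+b\delta .
\end{equation}
If $\varepsilon=-1$, we translate the $x_i$ by $-t$ and exchange $m$ with $r$, while $\Theta$ keeps its original meaning. In both cases the $x_i$ are now roots of $P_{s_0}-q$, and
\begin{equation}\label{eq:norm}
c=\sum_i\Re(nx_i-rs_0)+\varepsilon bs_0,\qquad r\sum_i\log|x_i-s_0|=\varepsilon b\log s_0 .
\end{equation}
Let $j$ of them lie on the right loop, and put $\kappa=kr-jn$. For $s>t_*$, let $\mathcal R(s)$ consist of the $j$ rightmost roots of $P_s-q$ on the right loop and the $k-j$ rightmost roots on the left loop. Ties occur only between conjugate roots, for real $q$, and then persist for all $s>t_*$. So $\mathcal R(s)$ can be chosen to vary analytically. Put
\[
F_1(s)=\sum_{x\in\mathcal R(s)}f_s(x),\qquad\Theta_1(s)=F_1(s)+\varepsilon b\,(s-s\log s).
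\]
By Lemma \ref{lem:phase}, we have $\lim_{s\downarrow t_*}\Theta_1(s)\le\Theta(\varepsilon t_*)$.

\smallskip
\emph{Step 1: a tangent line bound.} Let $0\le\nu\le s_0$. The function $\Re(nx-rs_0)+\nu r\log|x-s_0|$ is a convex combination of $\Re(nx-rs_0)$ and $f_{s_0}(x)$. Hence it is increasing on each loop, and its sum over the $x_i$ is at most its sum over $\mathcal R(s_0)$. By \eqref{eq:norm} and \eqref{eq:df}, this says that
\begin{equation}\label{eq:tangent}
c\le\Theta_1(s_0)+(\nu-s_0)\,\Theta_1'(s_0).
\end{equation}

\smallskip
\emph{Step 2: averaging.} Let $g$ be increasing on each loop, with sum zero over all $n$ roots of $P_s-q$. Comparing with the average on each loop gives
\begin{equation}\label{eq:avg}
\sum_{\mathcal R(s)}g\;\ge\;\frac jr\sum_{\rm right}g+\frac{k-j}m\sum_{\rm left}g\;=\;-\frac\kappa{mr}\sum_{\rm right}g .
\end{equation}
This applies to $g=\log|x|$, since the product of all roots has modulus $1$. By Lemma \ref{lem:mono}, it also applies to
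\[
g=-\frac{d}{ds}\log|x|=\frac rn\Re\frac1{x_*-x},\qquad x_*=\frac{ms}n .
\]
Put $\ell(s)=\frac1r\sum_{\rm right}\log|x|$. Since $F_1'=-m\sum_{\mathcal R(s)}\log|x|$, the two instances of \eqref{eq:avg} read
\begin{equation}\label{eq:F1}
F_1'\le\kappa\,\ell,\qquad F_1''\ge\kappa\,\ell' .
\end{equation}
Here $\ell\ge0$, since the right roots have larger modulus than the left roots. Also $\ell'\ge0$, since $\Re x>x_*$ on the right loop.

\smallskip
\emph{Step 3: the function $\ell$.} Integrating over the circle $|x-s|=s-x_*$, we find
\[
\sum_{\rm right}\log\frac xs=-\frac1{2\pi\iu}\oint\log\Big(1-\frac q{P_s(x)}\Big)\frac{dx}x=\sum_{d\ge1}(-1)^{rd-1}\frac r{nd}\binom{nd}{rd}q^ds^{-nd}.
\]
Consequently,
\begin{equation}\label{eq:ell}
|\ell(s)-\log s|\le\omega(s),\qquad|\ell'(s)-1/s|\le-\omega'(s).
\end{equation}

\smallskip
\emph{Step 4: conclusion.} If $\kappa\le\varepsilon b$, then \eqref{eq:F1} and \eqref{eq:ell} give $\Theta_1'\le\varepsilon b(\ell-\log s)\le b\omega$. Now \eqref{eq:goal} follows from \eqref{eq:tangent} with $\nu=s_0$.

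If $\kappa\ge\varepsilon b$, they give $\Theta_1''\ge\varepsilon b(\ell'-1/s)\ge b\omega'$. For $t_*<\nu<s_0$, the right side of \eqref{eq:tangent} equals
\[
\Theta_1(\nu)-\int_\nu^{s_0}(s-\nu)\Theta_1''(s)\,ds\;\le\;\Theta_1(\nu)-b\int_\nu^\infty(s-\nu)\omega'(s)\,ds\;\le\;\Theta_1(\nu)+b\delta .
\]
Letting $\nu\downarrow t_*$ gives \eqref{eq:goal}. \qed

\section{The flat section of the Gamma class}

In this section, $X=X^b_{k,m,r}$ with $k\le n/2$. We prove the following estimate.

\begin{theorem}\label{thm:decay}
There is $N$ such that $\|s_X(z)\|=O(z^{-N}e^{-T/z})$ as $z\to+0$.
\end{theorem}

\subsection{A Mellin-Barnes formula}
Put $\vartheta_j=\pi(k+1-2j)$ for $1\le j\le k$, and $\vartheta=\sum_j\vartheta_jx_j$. We regard elements of $H^2(X_\bT)$ as linear functions of $p=(x_1,\dots,x_k,y)\in\bC^{k+1}$.

\begin{lemma}\label{lem:MB}
There is a constant $C_0$ such that, for all $a\in\bC[x,y]^{S_k}$ and $\tau\in H^2(X,\bR)$,
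\[
\int_XI_a(\tau,-1)\,\hG_X=C_0\int_{p^0+\iu\bR^{k+1}}(a\Delta)(p)\,e^{-(\tau+\iu\vartheta)(p)}\prod_w\Gamma(w(p))\,dp .
\]
Here $p^0$ is any real point at which all weights are positive. The integral converges absolutely.
\end{lemma}
\begin{proof}
By Iritani \cite[Theorem 4.14]{Iri09}, for real $\tau'\in H^2(X_\bT)$ the number $\int_{X_\bT}I^\bT_1(\tau',-1)\hG_{X_\bT}$ is the integral of $e^{-f}$ over the positive real locus, where $f$ is the mirror Laurent polynomial of the toric Fano manifold $X_\bT$. Mellin inversion (see also \cite{AFW25}), followed by differentiation in $\tau'$, gives
\begin{equation}\label{eq:toricMB}
\int_{X_\bT}I^\bT_g(\tau',-1)\,\hG_{X_\bT}=\frac1{(2\pi\iu)^{k+1}}\int_{p^0+\iu\bR^{k+1}}g(p)\,e^{-\tau'(p)}\prod_w\Gamma(w(p))\,dp .
\end{equation}
Write $\Im p=v=(v_1,\dots,v_k,v_0)$. Up to polynomial factors, the product of Gamma functions decays like $\exp(-\frac\pi2\sum_w|w(v)|)$. Since $\sum_j\vartheta_j=0$, we have
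\[
|\vartheta(v)|=\frac1n\Big|\sum_j\vartheta_j\big(mv_j+r(v_j-v_0)\big)\Big|\le\frac{\pi(k-1)}n\sum_w|w(v)| .
\]
As $k-1<n/2$, the identity \eqref{eq:toricMB} continues analytically to $\tau'=\tau+\iu\vartheta$.

The class $\hG_X$ is represented by
\[
\frac{\hG_{X_\bT}}{\prod_{i\ne j}\Gamma(1+x_i-x_j)}=\hG_{X_\bT}\prod_{i<j}\frac{\sin\pi(x_i-x_j)}{\pi(x_i-x_j)} .
\]
The product of the sines is a constant times the antisymmetrization of $e^{-\iu\vartheta}$. Insert this and \eqref{eq:Ia} into \eqref{eq:martin}. Since $\Delta\cup I_a$ is antisymmetric, the $k!$ terms contribute equally. Since $e^{\iu\vartheta_j}=(-1)^{k-1}$, we have $e^{-\iu\vartheta}\Delta\cup I_a(\tau,-1)=I^\bT_{a\Delta}(\tau+\iu\vartheta,-1)$. The lemma now follows from \eqref{eq:toricMB}.
\end{proof}

\subsection{A comparison estimate}
Define $p_l(x)$ as in Section \ref{subsec:PF}, with $t$ replaced by $y\in\bC$. For $u>0$ and $\lambda=\{l_1<\dots<l_k\}$, put $|\lambda|=\sum_il_i$ and
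\begin{gather*}
\varphi_{l,j}(y,u)=\frac1{2\pi\iu}\int p_l(x)\,\Gamma(x)^m\Gamma(x-y)^r\,u^{-nx}e^{-\iu\vartheta_jx}\,dx,\\
\Psi_\lambda(y,u)=u^{-|\lambda|}\det\big(\varphi_{l_i,j}(y,u)\big)_{i,j}.
\end{gather*}
The contour is a vertical line to the right of all poles.

\begin{lemma}\label{lem:comp}
Fix $t>0$. There is a constant $C$ such that, for all $R\ge1$ and all $y$ with $\Re y=Rt$,
\[
\big|R^{kry}\,\Psi_\lambda(y,R)\big|\le Ce^{-RF(t)} .
\]
\end{lemma}
\begin{proof}
The operator $-u\partial_u$ multiplies the integrand by $nx$. Shifting $x$ by one gives $\varphi_{n,j}=(-1)^{k-1}u^n\varphi_{0,j}$. So the vector $\Psi=(\Psi_\lambda)$ satisfies
\begin{equation}\label{eq:ode}
-u\partial_u\Psi=(nu\mathsf A+ny\mathsf N+\mathsf M)\Psi,\qquad \mathsf M={\rm diag}(|\lambda|).
\end{equation}
The factor $p_l$ raises the arguments of $l$ Gamma functions by one. Thus $\varphi_{l,j}$ is a Meijer function $G^{n,0}_{0,n}$. With $\zeta_j=ue^{\iu\vartheta_j/n}$, its classical asymptotics \cite[Section 5.7]{Luk69} read
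\[
\varphi_{l,j}\sim(2\pi)^{\frac{n-1}2}n^{-\frac12}\,\zeta_j^{\,l-ry-\frac{n-1}2}e^{-n\zeta_j}\qquad(u\to\infty,\ y\text{ fixed}).
\]
We have $\sum_j\zeta_j=u\sigma(0)$ and $\prod_j\zeta_j^{-ry}=u^{-kry}$. Putting $\gamma=k(n-1)/2$, we get
\begin{equation}\label{eq:infty}
\limsup_{u\to\infty}\;u^{krRt+\gamma}\,e^{uF(0)}\,|\Psi_\lambda(y,u)|\le C_1,
\end{equation}
where $C_1$ depends only on $k$ and $n$.

Let $\sigma(s,\eta)$ be the Perron-Frobenius eigenvalue of $\mathsf A+s\mathsf N+\eta\mathsf M$, and let $v(s,\eta)$ be its positive eigenvector with sum $1$. Both are analytic. The left and right Perron-Frobenius vectors of $\mathsf A$ are invariant under rotation of $\bZ/n$, and the average of $|\lambda|$ over a rotation orbit is $\gamma$. Hence $\partial_\eta\sigma(0,0)=\gamma$.

For $u\ge R$, take $s=Rt/u\in[0,t]$ and $\eta=1/(nu)\in[0,1]$, and put
\[
\psi(u)=\max_\lambda\,|\Psi_\lambda(y,u)|/v_\lambda(s,\eta).
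\]
The matrix in \eqref{eq:ode} has nonnegative off-diagonal entries, and $\Im y$ enters only on its diagonal. So $-u\partial_u|\Psi|\le nu(\mathsf A+s\mathsf N+\eta\mathsf M)|\Psi|$ entrywise. Therefore, almost everywhere,
\[
-u\partial_u\log\psi\le nu\,\sigma(s,\eta)+O(s+\eta)=nu\,\sigma(s)+\gamma+O(s+\eta),
\]
with implied constants independent of $R$ and $y$. Note that $\int_R^\infty(s+\eta)\,du/u\le t+1$. By Lemma \ref{lem:PF}, we have $n\sigma(s)=\partial_u\big(uF(Rt/u)\big)+krRt/u$. Integrating from $R$ to $u$ gives
\[
\log\psi(R)\le\log\psi(u)+uF(Rt/u)-RF(t)+(krRt+\gamma)\log(u/R)+O(1).
\]
Since $F'(0)=0$, we have $uF(Rt/u)-uF(0)\to0$ as $u\to\infty$. By \eqref{eq:infty}, we conclude that $\log\psi(R)\le-RF(t)-krRt\log R+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Put $R=1/z$ and $\tau=c_1\log R$. By homogeneity, $s_X(z)=z^{-\mu}L(\tau,1)\hG_X$. By \eqref{eq:L},
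\[
\big(K(a)|_{z=-1},\,L(\tau,1)\hG_X\big)=\int_XI_a(\tau,-1)\,\hG_X .
\]
The homogeneous polynomials $a=y^\nu\det(p_{l_i}(x_j))/\Delta$ span $H^*_{\bC^*}(G(k,n))$, so some of them form a basis of its quotient $H^*(X)$. By Lemma \ref{lem:K}, the corresponding $K(a)$ differ from this basis by a unipotent matrix that is polynomial in $R$. It thus suffices to bound the right side by $O(R^Ne^{-RT})$ for these $a$.

By Lemma \ref{lem:MB}, the right side is a constant times
\[
R^{|\lambda|}\int_{\Re y=Rt_0}y^\nu\,\Gamma(y)^bR^{-by}\cdot R^{kry}\Psi_\lambda(y,R)\,dy .
\]
On the contour, $|\Gamma(y)|\le\Gamma(Rt_0+l)/|y|^l$ for every integer $l\ge0$. By Stirling's formula,
\[
\int_{\Re y=Rt_0}\big|y^\nu\Gamma(y)^bR^{-by}\big|\,|dy|=O\big(R^Ne^{-Rb(t_0-t_0\log t_0)}\big)
\]
for some $N$. Lemma \ref{lem:comp} completes the proof, because $F(t_0)+b(t_0-t_0\log t_0)=T$.
\end{proof}

\section{Conjecture $\cO$ and Gamma conjecture I}

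\subsection{Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:PF}, $t_0$ is the unique positive solution of the equation in the theorem, and
\[
T=n\sigma(t_0)-(kr-b)t_0>F(0)=n\,\frac{\sin(k\pi/n)}{\sin(\pi/n)} .
\]
The substitution $x\mapsto t-x$, applied to the complementary set of roots, shows that $n\sigma(t)-krt$ is unchanged under $(k,m,r)\mapsto(n-k,r,m)$. Hence so are $F$ and $T$. We may thus assume $k\le n/2$.

As a function of $R=1/z$, the nonzero section $s_X$ satisfies $\partial_Rs_X=-c_1\star_0s_X+\mu s_X/R$. Suppose that all eigenvalues of $c_1\star_0$ had real part less than some $T'<T$. In a suitable Hermitian norm, we would have $\partial_R\log\|s_X\|\ge-T'$ for large $R$, contradicting Theorem \ref{thm:decay}. So $c_1\star_0$ has an eigenvalue with real part at least $T$. In particular, the maximum $M$ of Theorem \ref{thm:real} satisfies $M\ge T>0$.

Let $(\tau,\xi)$ be any pair attaining $M$. By Proposition \ref{prop:bethe}, the support of $\mathcal B_q$ contains a point $(x_1,\dots,x_k,y)$ with $\sum x_i=\xi(H)$ and $y=\xi(E)$. Take any such point, and put $\zeta=M/\xi(c_1)$. Then $|\zeta|=|q_1|=|q_2|=1$, and $t=\zeta y$ is real by Theorem \ref{thm:real}. So Theorem \ref{thm:ineq} applies to $\zeta x_1,\dots,\zeta x_k$ and $t$, with $c=M$. It gives $M=T$ and, up to the order of the $x_i$,
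\begin{equation}\label{eq:unique}
\zeta\cdot(x_1,\dots,x_k,y)=\mathbf p:=\big(x_1(t_0),\dots,x_k(t_0),t_0\big).
\end{equation}
Thus $\rho(X)=T$, and $T$ is an eigenvalue of $c_1\star_0$.

Every eigenvalue of $c_1\star_0$ of modulus $T$ has the form $\xi(c_1)=T/\zeta$ for such a pair, with $\tau=0$. Then $\mathbf p$ and $\zeta^{-1}\mathbf p$ both solve \eqref{eq:bethe} with $q=(1,1)$. Hence $\zeta^n=\zeta^{kr-b}=1$, that is, $\zeta^{i_X}=1$.

It remains to see that $T$ is simple. By \eqref{eq:unique} with $\zeta=1$, its generalized eigenspace is a quotient of the summand of $\mathcal B_{(1,1)}$ supported on the orbit $S_k\mathbf p$. Since $t_0\le1<t_*$, the roots $x_i(t_0)$ are simple. So this orbit is free, and near $\mathbf p$ the first $k$ equations of \eqref{eq:bethe} express the $x_i$ as analytic functions of $y$. The last equation then becomes $\Theta'(y)=0$. As $\Theta''(t_0)<0$, the point $\mathbf p$ of ${\rm Spec}\,\mathcal A_{(1,1)}$ is reduced. The summand is therefore one-dimensional. This proves Conjecture $\cO$.

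Since $\rho(X)=T$, Theorem \ref{thm:decay} is Gamma conjecture I. \qed

\subsection{Blowups and Schubert varieties}

\begin{proof}[Proofs of Theorem \ref{thm:blowup} and Corollary \ref{cor:schubert}]
The theorem follows from Theorem \ref{thm:main} and Lemma \ref{lem:blowup}. The case $m=n-1$ is $X_{k,n}$.

A smooth Schubert variety in $G(k,n)$ has the form $Z=\{\Lambda_a\le V\le\Lambda_{n-r}\}$ with $0\le a\le k$ and $0\le r\le n-k$ (see \cite[Section 2.1]{HKLS25}). If $a,r\ge1$, then
\[
{\rm codim}\,Z=k(n-k)-(k-a)(n-k-r)\ge n-1 .
\]
So if ${\rm codim}\,Z\le n-2$, then $a=0$ or $r=0$. The first case is Theorem \ref{thm:blowup}, and the second is dual to it.
\end{proof}

The same formula for the codimension gives the list in Remark \ref{rmk:left}.

\begin{example}
For $k=m=b=1$ and $r=2$, the manifold $X$ is the blowup of $\bP^2$ at a point. With $u=x_1(t_0)-t_0$, the equations of Theorem \ref{thm:main} become $t_0=u^2$ and $u^4+u^3=1$. Hence $\rho(X)=3u+2u^2\approx3.80$.
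\end{example}

The varieties $X_{k,n}$ are smooth Fano Schubert varieties. The next example shows that this property alone does not imply Conjecture $\cO$. It is toric of dimension four, so it lies within the range of the computer search in \cite{GHIKLS24}.

\begin{example}
In the complete flag variety of type $D_4$, with central node $2$, the Schubert variety of $s_1s_3s_4s_2$ is the toric Fano fourfold $\bP(\cO\oplus\cO(1,1,1))$ over $(\bP^1)^3$. The eigenvalues of $c_1\star_0$ are the critical values of its mirror $y+y^{-1}+\sum_{i=1}^3(x_i+y/x_i)$. They are
\[
u^2+u^{-2}+2ju,\qquad\text{where } u^4+ju^3=1,\quad j\in\{1,3\}.
\]
For $j=1$, all roots satisfy $\frac12<|u|<2$. For $j=3$, three roots satisfy $\frac12<|u|<1$, by Rouch\'e's theorem. All of these give values of modulus at most $33/4$. The minimum of $u^2+u^{-2}+6u$ on $u<0$ is also a critical value, and it is at most $-80/9$, the value at $u=-3$. So the only eigenvalue of maximal modulus is negative, and Conjecture $\cO$ fails.
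\end{example}

\end{document}
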